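# A one-page proof that the Hellinger–Kantorovich space is a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laschos and Mielke proved that the finite measures with the Hellinger–Kantorovich distance HK form a metric cone over the probability measures with a spherical distance SHK. Their proof rests on the theorem of Liero, Mielke and Savaré that HK is a metric. We prove the cone theorem directly from the entropy–transport definition, using the inequality $\log t\le t-1$, Cauchy–Schwarz and disintegration. That HK is a metric comes out as a consequence.

## 1. The theorem

Let $(X,d)$ be a nonempty complete separable metric space. Write $\mathcal M(X)$ for the finite nonnegative Borel measures, $\mathcal P(X)$ for the probability measures, and $|\mu|$ for total mass. Fix $\ell>0$ and put
$$\delta=\min\{\ell d,\pi/2\},$$
which is again a metric on $X$.

A *plan* for $\mu_0,\mu_1\in\mathcal M(X)$ is a finite Borel measure $H$ on $X\times X$ whose marginals are $\sigma_0\mu_0$ and $\sigma_1\mu_1$, for some Borel functions $\sigma_i:X\to[0,\infty)$. As in [LM, §3.2], define
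$$\mathrm{LET}(H)=\sum_{i=0}^1\int(\sigma_i\log\sigma_i-\sigma_i+1)\,d\mu_i-2\int\log\cos\delta\,dH\ \in[0,\infty],$$
$$\mathsf{HK}^2(\mu_0,\mu_1)=\inf_H\mathrm{LET}(H).$$
The two-parameter family in [LM] is $\mathsf{HK}^2_{\alpha,\beta}=\frac4\beta\mathsf{HK}^2$ with $\ell^2=\beta/(4\alpha)$, so this normalisation loses nothing.

**Theorem** ([LM, Theorem 3.4]). *The function*
$$\mathsf{SHK}(\nu_0,\nu_1)=\arccos\big(1-\tfrac12\mathsf{HK}^2(\nu_0,\nu_1)\big)$$
*is a metric on $\mathcal P(X)$ of diameter at most $\pi/2$. For all $\nu_0,\nu_1\in\mathcal P(X)$ and $r_0,r_1\ge0$,*
$$\mathsf{HK}^2(r_0^2\nu_0,r_1^2\nu_1)=r_0^2+r_1^2-2r_0r_1\cos\mathsf{SHK}(\nu_0,\nu_1).\tag{1}$$
*The function $\mathsf{HK}$ is a metric, and $(\nu,r)\mapsto r^2\nu$ identifies the metric cone over $(\mathcal P(X),\mathsf{SHK})$ with $(\mathcal M(X),\mathsf{HK})$.*

In [LM] the space $X$ is also assumed geodesic, and $\mathsf{SHK}$ is then shown to be geodesic. We prove this addendum in Section 4. The further results of [LM] on geodesic equations, local angles and semiconcavity are separate theorems and are not treated here.

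## 2. Previous proofs and what is new

The distance HK was introduced independently by three groups; see [LMS], [KMV] and [CPSV]. The known route from the definition above to the Theorem has four steps.

1. **Reformulation.** The entropy–transport problem is identified with a transport problem on the cone over $X$ [LMS, Theorems 5.5, 5.8 and §7]. The harder inequality is derived there from a duality theorem [LMS, Theorem 4.11].
2. **HK is a metric** [LMS, §7]. One rescales plans on the cone radially, glues them, and uses the triangle inequality of the cone. Definiteness comes from the existence of optimal plans. Peyré [P] gives a condensed account for compact $X$ with the same ingredients. The recent exposition [MF, Theorem 7.55] also goes through the cone, and [CPSV] gives a version with semi-couplings.
3. **Scaling.** The entropies of a rescaled optimal plan are computed [LM, Theorem 3.3].
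4. **From HK to SHK.** A planar comparison transfers the triangle inequality [LM, Theorem 2.2]. The shortest version I know is due to Laschos [L, §2.2]. He applies the triangle inequality for HK to $\nu_0/\cos^2a$, $\nu_1$ and $\nu_2/\cos^2b$, where $a=\mathsf{SHK}(\nu_0,\nu_1)$ and $b=\mathsf{SHK}(\nu_1,\nu_2)$.

Given scaling, the triangle inequalities for HK and SHK imply each other in a few lines. The difficulty therefore lies in steps 1 and 2, which both [LM] and [L, §2.2] quote. The introduction of [LMS] calls the geodesic metric property "absolutely not obvious" from the entropy–transport definition.

**What is new is the proof in Section 3, which replaces all four steps.** It writes LET in terms of a single ratio $q$.

- Scaling is the observation that $q$ does not change when the measures are rescaled.
- The bounds $2-q\le1-\log q\le1/q$ replace the duality theorem.
- One covariance estimate gives the triangle inequality for SHK directly.

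The proof uses no duality, optimal plans, compactness, cone over $X$ or Wasserstein distance, and it assumes no property of HK. A reader who prefers to quote steps 1 and 2 needs only §3.1 and Laschos's remark, so the argument also shortens that version.

Several ingredients are borrowed. The "lifts" below are the homogeneous marginal constraints of [LMS], written with random variables. Giving the middle measure weight one before gluing is their normalisation idea; here the weights have that form from the start. The covariance estimate is the classical proof of the triangle inequality on a sphere.

The one non-elementary tool is disintegration [AGS, Theorem 5.3.1]: a finite Borel measure on $X\times X$ with second marginal $\eta$ equals $K(y,dx)\,\eta(dy)$ for some Markov kernel $K$.

## 3. Proof of the Theorem

### 3.1. The cone formula

For a plan $H$ put
$$q(x,y)=\frac{\sqrt{\sigma_0(x)\sigma_1(y)}}{\cos\delta(x,y)},\qquad G(H)=\int(1-\log q)\,dH .$$
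The numerator is positive $H$-a.e., so $q\in(0,\infty]$ $H$-a.e. Since the $\sigma_i\mu_i$ are the marginals of $H$,
$$\mathrm{LET}(H)=|\mu_0|+|\mu_1|-2G(H).$$
No expression $\infty-\infty$ occurs, because $s\log s$ and $-\log\cos\delta$ are bounded below. Thus
$$\mathsf{HK}^2(\mu_0,\mu_1)=|\mu_0|+|\mu_1|-2A(\mu_0,\mu_1),\qquad A(\mu_0,\mu_1):=\sup_HG(H).\tag{2}$$
The function $A$ is symmetric. On probability measures $0\le A\le1$, since $G(0)=0$ and $\mathrm{LET}\ge0$. Hence $\mathsf{SHK}=\arccos A$ is symmetric and takes values in $[0,\pi/2]$.

For $r_0,r_1>0$, the map $H\mapsto r_0r_1H$ is a bijection from plans for $(\mu_0,\mu_1)$ to plans for $(r_0^2\mu_0,r_1^2\mu_1)$. It multiplies $\sigma_0$ by $r_1/r_0$ and $\sigma_1$ by $r_0/r_1$. So it preserves $q$ and multiplies $G$ by $r_0r_1$, which gives
$$A(r_0^2\mu_0,r_1^2\mu_1)=r_0r_1A(\mu_0,\mu_1).\tag{3}$$
This also holds if $r_0r_1=0$, when the only plan on the left is $0$. Formula (1) follows from (2) and (3). The same argument gives all of [LM, Theorem 3.3], including that $H\mapsto r_0r_1H$ preserves optimality.

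### 3.2. Plans and random variables

A *lift* of $\mu$ is a pair $(x,R)$, consisting of a random point $x\in X$ and a random number $R\ge0$, such that
$$\mathbb E[R^2f(x)]\le\int f\,d\mu\qquad\text{for all Borel }f\ge0 .$$
In particular $\mathbb ER^2\le|\mu|$. If $y$ has law $\nu$, then $(y,1)$ is a lift of $\nu$.

**Lemma.**

(a) *If $(x,R)$ and $(y,S)$ are lifts of $\mu_0$ and $\mu_1$ on the same probability space, then*
$$\mathbb E[RS\cos\delta(x,y)]\le A(\mu_0,\mu_1).$$

(b) *Let $\nu_0,\nu_1\in\mathcal P(X)$ and $\varepsilon>0$. There are a Markov kernel $K$ and a Borel function $R=R(x,y)\ge0$ with the following property. If $y$ is drawn from $\nu_1$ and then $x$ from $K(y,\cdot)$, then $(x,R)$ is a lift of $\nu_0$ and*
$$\mathbb E[R\cos\delta(x,y)]\ge A(\nu_0,\nu_1)-\varepsilon .$$

*Proof.* The inequality $\log t\le t-1$, at $t=q$ and $t=1/q$, gives
$$2-q\le1-\log q\le1/q.\tag{4}$$

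(a) Define a finite measure $H$ by
$$\int\varphi\,dH=\mathbb E[RS\cos\delta(x,y)\,\varphi(x,y)].$$
If $\mu_0(N)=0$, then $R=0$ a.s. on $\{x\in N\}$, and likewise for $\mu_1$ and $S$. So $H$ is a plan. By Cauchy–Schwarz and the definition of a lift,
$$\int q\,dH\le\mathbb E\big[R\sqrt{\sigma_0(x)}\;S\sqrt{\sigma_1(y)}\big]\le\Big(\int\sigma_0\,d\mu_0\int\sigma_1\,d\mu_1\Big)^{1/2}=|H|.$$
By (4), $A(\mu_0,\mu_1)\ge\int(2-q)\,dH\ge|H|$, which is the claim.

(b) Choose a plan with $G(H)\ge A(\nu_0,\nu_1)-\varepsilon$, and disintegrate it as $H(dx,dy)=K(y,dx)\,\sigma_1(y)\,\nu_1(dy)$. Put $R=\sqrt{\sigma_1(y)/\sigma_0(x)}$ where $\sigma_0(x)>0$, and $R=0$ elsewhere. Then
$$\mathbb E[R^2f(x)]=\int\frac{f(x)}{\sigma_0(x)}\,dH=\int_{\{\sigma_0>0\}}f\,d\nu_0,$$
so $(x,R)$ is a lift. By (4), $\mathbb E[R\cos\delta(x,y)]=\int q^{-1}\,dH\ge G(H)$. ∎

### 3.3. The triangle inequality

Let $\nu_0,\nu_1,\nu_2\in\mathcal P(X)$ and $\theta_{jk}=\mathsf{SHK}(\nu_j,\nu_k)$. Apply part (b) of the Lemma to $(\nu_0,\nu_1)$ and to $(\nu_2,\nu_1)$. Draw $y$ from $\nu_1$ and, given $y$, draw $x$ and $z$ independently from the two kernels. This gives lifts $(x,R)$ of $\nu_0$ and $(z,S)$ of $\nu_2$. Put
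$$U=Re^{i\delta(x,y)},\quad V=Se^{i\delta(y,z)},\quad a=\operatorname{Re}\mathbb EU,\quad b=\operatorname{Re}\mathbb EV.$$
By the two parts of the Lemma, $a$ and $b$ are within $\varepsilon$ of $\cos\theta_{01}$ and $\cos\theta_{12}$. Also $\mathbb E|U-a|^2=\mathbb ER^2-a^2\le1-a^2$, and similarly $\mathbb E|V-b|^2\le1-b^2$.

Now use part (a), then $\delta(x,z)\le\delta(x,y)+\delta(y,z)\le\pi$, and then Cauchy–Schwarz:
$$\begin{aligned}
\cos\theta_{02}&\ge\mathbb E[RS\cos\delta(x,z)]\ \ge\ \operatorname{Re}\mathbb E[UV]\\
&=ab+\operatorname{Re}\mathbb E[(U-a)(V-b)]\ \ge\ ab-\sqrt{1-a^2}\,\sqrt{1-b^2}.
\end{aligned}$$
Letting $\varepsilon\to0$ gives $\cos\theta_{02}\ge\cos(\theta_{01}+\theta_{12})$. Both angles lie in $[0,\pi]$, so $\theta_{02}\le\theta_{01}+\theta_{12}$.

### 3.4. Definiteness

The diagonal plan shows that $\mathsf{SHK}(\nu,\nu)=0$. Conversely, suppose $\theta_{01}=0$. With $U$ as above, $\mathbb E|U-1|^2\le2-2a\le2\varepsilon$.

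Let $f:X\to[0,1]$ be Lipschitz. Since $\sin\delta\ge\min\{2\ell d/\pi,1\}$, there is a constant $L$ with $|f(x)-f(y)|\le L\sin\delta(x,y)$ on $X\times X$. Both $|R-1|$ and $\sin\delta$ are at most $|R-e^{-i\delta}|=|U-1|$. Hence
$$f(y)\le Rf(x)+(1+L)|U-1|.$$
Taking $L^2$ norms and letting $\varepsilon\to0$ gives $\int f^2\,d\nu_1\le\int f^2\,d\nu_0$. By symmetry, equality holds. Letting $f$ decrease to the indicator of a closed set shows that $\nu_0=\nu_1$. Thus SHK is a metric.

### 3.5. HK is a metric

Write $\mu_j=r_j^2\nu_j$. By (1), $\mathsf{HK}(\mu_j,\mu_k)=|r_j-r_ke^{i\theta_{jk}}|$, which vanishes exactly when $\mu_j=\mu_k$. Since $\theta_{02}\le\theta_{01}+\theta_{12}\le\pi$,
$$|r_0-r_2e^{i\theta_{02}}|\le|r_0-r_2e^{i(\theta_{01}+\theta_{12})}|\le|r_0-r_1e^{i\theta_{01}}|+|r_1-r_2e^{i\theta_{12}}|.$$
So HK is a metric, and (1) says that it is the cone metric. This proves the Theorem. ∎

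## 4. Complements

Nothing in this section is needed for the Theorem.

### 4.1. Geodesics

In [LM], SHK is shown to be geodesic by quoting the same property of HK and projecting. The Lemma gives geodesics directly, as images of great circles in $L^2$.

**Proposition.** *If $X$ is geodesic, then so is $(\mathcal P(X),\mathsf{SHK})$.*

*Proof.* Let $\theta=\mathsf{SHK}(\nu_0,\nu_1)>0$.

An optimal plan $H$ exists by the direct method. Along a minimising sequence the entropies are bounded, so the densities are uniformly integrable and the plans are bounded and tight. By the theorems of Prokhorov and Dunford–Pettis, a subsequence of the plans converges narrowly while its densities converge weakly in $L^1$. The convex entropy terms and the nonnegative lower semicontinuous cost term are lower semicontinuous under this convergence.

Let $m$ be the disjoint sum of the measures $H$, $\nu_0|_{\{\sigma_0=0\}}$ and $\nu_1|_{\{\sigma_1=0\}}$. On the first piece let $x,y$ be the coordinates, and put $R=\sigma_0(x)^{-1/2}$ and $S=\sigma_1(y)^{-1/2}$. On the other two pieces let $x=y$ be the point itself, with $(R,S)=(1,0)$ and $(0,1)$ respectively. Then
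$$x_\#(R^2m)=\nu_0,\qquad y_\#(S^2m)=\nu_1.$$
Since $H$ has finite cost, $\delta(x,y)=\ell d(x,y)<\pi/2$ holds $m$-a.e.

The proof of part (a) of the Lemma works on any finite measure space. Together with (4), it gives
$$\cos\theta\ge\int RS\cos\delta(x,y)\,dm=\int q^{-1}\,dH\ge G(H)=\cos\theta .$$
So $R$ and $Se^{i\delta(x,y)}$ are unit vectors at angle $\theta$ in the real Hilbert space $L^2(m;\mathbb C)$. The great-circle arc between them is
$$Z_s=\frac{\sin(\theta-s)\,R+\sin(s)\,Se^{i\delta(x,y)}}{\sin\theta},\qquad0\le s\le\theta .$$
It satisfies $\operatorname{Re}\int Z_s\overline{Z_t}\,dm=\cos(s-t)$. Pointwise, $\arg Z_s\in[0,\delta(x,y)]$, with the convention $\arg0=0$.

A continuous surjection between Polish spaces has a universally measurable right inverse [K, Theorems 18.1 and 21.10]. Apply this to the endpoint map on the constant-speed geodesics of $X$, which form a closed subset of $C([0,1];X)$. This selects an $m$-measurable geodesic from $x$ to $y$. Let $w_s$ be its point with $\ell d(x,w_s)=\arg Z_s$, so that $\delta(w_s,w_t)=|\arg Z_s-\arg Z_t|$.

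The probability measures $\gamma_s=(w_s)_\#(|Z_s|^2m)$ join $\gamma_0=\nu_0$ to $\gamma_\theta=\nu_1$. By part (a),
$$\cos\mathsf{SHK}(\gamma_s,\gamma_t)\ge\int|Z_s||Z_t|\cos\delta(w_s,w_t)\,dm=\cos(s-t).$$
Thus $\gamma$ is 1-Lipschitz on $[0,\theta]$ and its endpoints are at distance $\theta$. It is therefore a geodesic. ∎

### 4.2. The abstract criterion

Our proof bypasses [LM, Theorem 2.2]. For completeness, here is its planar argument in coordinates; no novelty is claimed for it.

Suppose a metric $D$ satisfies $D([u,r],[v,s])=|r-se^{i\phi(u,v)}|$ with $\phi\in[0,\pi]$. The assertion is that $\phi$ obeys the triangle inequality. Put $a=\phi(u_0,u_1)$ and $b=\phi(u_1,u_2)$. Only the case $a,b>0$, $a+b<\pi$ needs proof.

The points $p_0=e^{-ia}/\sin a$ and $p_2=e^{ib}/\sin b$ have the real midpoint $p_1=\frac12(\cot a+\cot b)>0$. Passing through $[u_1,p_1]$ gives
$$D([u_0,|p_0|],[u_2,|p_2|])\le|p_0-p_1|+|p_1-p_2|=|p_0-p_2|.$$
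This says that $\phi(u_0,u_2)\le a+b$.
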